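\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\w}{\omega}
\newcommand{\J}{\mathbf{J}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FL}{\mathbb{F}\mathrm{L}}
\newcommand{\Sl}{\mathbf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lir}{\mathfrak{r}}
\newcommand{\lip}{\mathfrak{p}}
\newcommand{\lik}{\mathfrak{k}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\met}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[A short computation of the symplectic normal space]
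{A short computation of the symplectic normal space for cotangent lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias determined the
symplectic normal space at every point of a cotangent bundle on which
a Lie group acts by the lift of a proper isometric action. We give a
short proof of their theorem, including the explicit embedding and
the normal forms of the symplectic structure and the momentum map.
The method is to subtract from each tangent vector the infinitesimal
generator with the same displacement along the orbit in the base.
This splits the symplectic form in one line and leaves a single
linear equation to solve.
\end{abstract}

\maketitle

\section{Introduction}

Near a group orbit, a proper Hamiltonian action of a Lie group $G$ is
determined by a momentum value, a compact stabilizer, and a
symplectic representation $N$ of that stabilizer
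\cite{BaLe,GuSt,Marle}. This representation is called the symplectic
normal space. It controls the singularities of the reduced spaces
\cite{SjLe}, and it is where the stability of a relative equilibrium
is tested. For the second purpose one also needs a concrete copy $V$
of $N$ inside the tangent space to the phase space.

For the lift to $T^*Q$ of a proper isometric action on $Q$, both
spaces were found by Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias
\cite[Theorem~6.1 and Corollary~6.1]{PRS}. At a covector with base
point $x$ and momentum $\mu$ they obtained
$$N\simeq N_\mu\oplus T^*B,$$
where $N_\mu$ is the symplectic normal space for the action of
$H=G_x$ on the coadjoint orbit of $\mu$, and $B$ is a subspace of the
linear slice $\Sl$ at $x$. They also wrote down $V$ in terms of the
Levi-Civita connection and the locked inertia tensor. Their proof
builds a family of local vector fields from the Tube Theorem,
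computes their brackets and covariant derivatives, and deduces the
components of the lifted action. The space $V$ is then found with the
help of a dimension count based on the Bifurcation Lemma, and its
invariance and symplectic form are checked on the resulting formulas.

The purpose of this note is to prove the same two statements, in the
same generality, without that apparatus. We write a vector $Y$ tangent
to $T^*Q$ at $z$ as $Y=\gamma\cdot z+X$, where $\gamma\in\g$ and $X$
projects into $\Sl$. On such vectors $X$ the symplectic form is that
of $T^*\Sl$. If $Y_1$ and $Y_2$ are symplectically orthogonal to the
orbit, then
$$\w(X_1,X_2)=\w(Y_1,Y_2)+\langle\mu,[\gamma_1,\gamma_2]\rangle ,$$
and this identity already separates the cotangent part of the form
from the coadjoint part. The decomposition of $N$ and all the
equivariance properties follow before any covariant derivative has
been computed. The explicit formulas for $V$ are a separate matter,
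and they come from one identity for Killing fields.

Section~\ref{secsetup} fixes the setting. In Section~\ref{seckernel}
we put coordinates on the kernel of the derivative of the momentum
map. The two results of \cite{PRS} are deduced in
Section~\ref{secmain}, as Theorem~\ref{main} and
Corollary~\ref{normalform}, and Section~\ref{seccases} looks at some
particular cases.

The statements, the splitting of $\g$ in which they are phrased, and
the linear equation \eqref{constraint} are all taken from \cite{PRS};
our contribution is the argument. Separating variations into a group
part and an internal part is an idea familiar from the reduced
energy-momentum method of Simo, Lewis and Marsden \cite{SLM} for
locally free actions. The closest alternative approach is that of
Schmah \cite{Schmah}, who characterizes $N$ by passing to a tube
$G\times_H\Sl$, lifting to $T^*(G\times\Sl)$ and proving a
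tangent-level commuting reduction theorem. She obtains splittings of
$N$ when $H\subset G_\mu$ and when the covector vanishes on $\Sl$.
Rodr\'{\i}guez-Olmos and Teixid\'o-Rom\'an \cite{RT} quote the general
theorem from \cite{PRS}, give another construction of the splitting
of $\g$, and go on to build a Hamiltonian tube at an arbitrary point.
Huebschmann \cite{Hue} also describes a symplectic slice for lifted
actions. His derivation uses the inclusion $\h\cdot z\subset\Sl^*$,
which is equivalent to $\h\subset\g_\mu$. The proof below needs no
slice theorem, no reduction in stages and no dimension count, and it
does not depend on any result of these papers.

\medskip
\paragraph{{\bf Notation:}} Manifolds and groups are finite
dimensional, and actions are smooth left actions. The generator of
$\xi\in\g$ on a $G$-manifold $M$ is $\xi_M$, its value at $m$ is
$\xi\cdot m$, and $G_m$ is the stabilizer of $m$, with Lie algebra
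$\g_m$. We put
$\langle\ad^*_\gamma\mu,\xi\rangle=\langle\mu,[\gamma,\xi]\rangle$.
Restriction of linear forms to a subspace $A$ is written $\Proj_A$.
If a Lie algebra $\mathfrak m$ acts on a linear space $L$, then for
$l\in L$ and $o\in L^*$ we define
$l\diamond_{\mathfrak m}o\in\mathfrak m^*$ by
$\langle l\diamond_{\mathfrak m}o,\xi\rangle=\langle o,\xi\cdot
l\rangle=-\langle\xi\cdot o,l\rangle$.

\section{Hamiltonian actions and cotangent lifts}\label{secsetup}

Let $G$ act on a symplectic manifold $(\PP,\w)$ with equivariant
momentum map $\J$, and let $\J(z)=\mu$. By definition
$\langle T_z\J(Y),\xi\rangle=\w(\xi\cdot z,Y)$, and by equivariance
$T_z\J(\gamma\cdot z)=-\ad^*_\gamma\mu$. Hence
\begin{equation}\label{basic}
\ker T_z\J=(\g\cdot z)^\w,\qquad
\w(\xi\cdot z,\gamma\cdot z)=\langle\mu,[\xi,\gamma]\rangle .
\end{equation}
It follows that the radical of $\w$ on $\ker T_z\J$ is
$\g_\mu\cdot z$. The \emph{symplectic normal space} is the symplectic
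$G_z$-representation $N=\ker T_z\J/\g_\mu\cdot z$. If $\Omega$ is its
symplectic form, its momentum map is given by
$\langle\J_N(v),\xi\rangle=\frac12\Omega(\xi\cdot v,v)$ for
$\xi\in\g_z$. The projection onto $N$ restricts to an equivariant
symplectomorphism on any $G_z$-invariant complement $V$ to
$\g_\mu\cdot z$ in $\ker T_z\J$.

From now on $G$ acts properly and isometrically on a Riemannian
manifold $(Q,\met{\cdot}{\cdot})$, with Levi-Civita connection
$\nabla$ and Legendre map $\FL(w)=\met{w}{\cdot}$. We take
$\PP=T^*Q$, with projection $\tau$, symplectic form
$\w=dq^i\wedge dp_i$, the lifted action, and the momentum map
$\langle\J(z),\xi\rangle=\langle z,\xi\cdot\tau(z)\rangle$. Fix
$z\in T^*_xQ$ and put
$$\mu=\J(z),\qquad H=G_x,\qquad \Sl=(\g\cdot x)^\perp\subset T_xQ,
\qquad \alpha=\Proj_\Sl\, z .$$
The group $H$ is compact and preserves $\Sl$, and $\mu$ vanishes on
$\h$. A covector at $x$ is determined by its momentum and its
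restriction to $\Sl$, so $G_z=H_\alpha\cap G_\mu$.

Let $K:T_z(T^*Q)\to T_x^*Q$ be the connection map, which sends the
velocity of a curve of covectors to its covariant derivative. In
normal coordinates centered at $x$ the pair $(T_z\tau,K)$ is just
$(dq,dp)$. It is therefore an isomorphism onto $T_xQ\oplus T_x^*Q$,
and
\begin{equation}\label{omega}
\w(Y_1,Y_2)=\langle K(Y_2),T_z\tau(Y_1)\rangle
-\langle K(Y_1),T_z\tau(Y_2)\rangle .
\end{equation}
Let $\lir$ be a $G_z$-invariant complement to $\h$ in $\g$. Identify
$\lir\oplus\Sl$ with $T_xQ$ by $(\gamma,a)\mapsto\gamma\cdot x+a$,
and $T_x^*Q$ with $\lir^*\oplus\Sl^*$ by duality. As in \cite{PRS},
tangent vectors at $z$ then become quadruples
$$(\gamma,a;\nu,\beta)\in(\lir\oplus\Sl)\oplus(\lir^*\oplus\Sl^*).$$
This identification is $G_z$-equivariant because isometries preserve
$\nabla$. Since $\tau$ is equivariant and $H$ acts linearly on
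$T_x^*Q$, we have
\begin{equation}\label{gen}
\gamma\cdot z=(\gamma,0;*,*)\quad(\gamma\in\lir),\qquad
\xi\cdot z=(0,0;*,\xi\cdot\alpha)\quad(\xi\in\h),
\end{equation}
where the stars stand for unspecified entries.

\section{Coordinates on $\ker T_z\J$}\label{seckernel}

Let $Z$ be the space of triples
$(\gamma,a,\beta)\in\lir\oplus\Sl\oplus\Sl^*$ that satisfy
\begin{equation}\label{constraint}
\Proj_\h[\ad^*_\gamma\mu]=a\diamond_\h\alpha .
\end{equation}

\begin{prop}\label{coordinates}
For each $(\gamma,a,\beta)\in Z$ there is exactly one $\nu\in\lir^*$
such that
$$\Phi(\gamma,a,\beta):=\gamma\cdot z+(0,a;\nu,\beta)$$
lies in $\ker T_z\J$. The map $\Phi:Z\to\ker T_z\J$ is a
$G_z$-equivariant linear isomorphism, and for
$Y_i=\Phi(\gamma_i,a_i,\beta_i)$,
\begin{equation}\label{split}
\w(Y_1,Y_2)=-\langle\mu,[\gamma_1,\gamma_2]\rangle
+\langle\beta_2,a_1\rangle-\langle\beta_1,a_2\rangle .
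\end{equation}
\end{prop}

\begin{proof}
By \eqref{gen}, every $Y\in T_z(T^*Q)$ has a unique expression
$Y=\gamma\cdot z+(0,a;\nu,\beta)$ with $\gamma\in\lir$, and
$(\gamma,a,\nu,\beta)$ depends linearly and equivariantly on $Y$. From
\eqref{basic}, \eqref{omega} and \eqref{gen},
\begin{align*}
\w(\xi\cdot z,Y)&=\langle\mu,[\xi,\gamma]\rangle
-\langle\xi\cdot\alpha,a\rangle &&\text{for }\xi\in\h,\\
\w(\xi\cdot z,Y)&=\langle\nu,\xi\rangle
+\w\bigl(\xi\cdot z,\ \gamma\cdot z+(0,a;0,\beta)\bigr)
&&\text{for }\xi\in\lir .
\end{align*}
The first expression vanishes for all $\xi\in\h$ if and only if
\eqref{constraint} holds. Given $(\gamma,a,\beta)$, the second
vanishes for all $\xi\in\lir$ for exactly one $\nu$. This proves
everything except \eqref{split}. Finally, $Y_1$ and $Y_2$ are
$\w$-orthogonal to $\g\cdot z$, so
\[
\langle\beta_2,a_1\rangle-\langle\beta_1,a_2\rangle
=\w(Y_1-\gamma_1\cdot z,\,Y_2-\gamma_2\cdot z)
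=\w(Y_1,Y_2)+\langle\mu,[\gamma_1,\gamma_2]\rangle .\qedhere
\]
\end{proof}

The rest of this section serves only to write $\Phi$ as a quadruple.
Let $z=\FL(u)$, where $u=\eta\cdot x+s$ with $\eta\in\lir$ and
$s\in\Sl$. The \emph{locked inertia tensor} is the function
$\II(\xi,\gamma)=\met{\xi_Q}{\gamma_Q}$ on $Q$. Its derivative
$\D\II\cdot w$ along $w\in T_xQ$ is a symmetric form on $\g$, which we
also regard as a map $\g\to\g^*$. For $\xi\in\lir$, let $C(s)(\xi)$ be
the $\Sl$-component of $\nabla_s\xi_Q$.

If $g(t)$ is a curve in $G$ with $g(0)=e$ and $g'(0)=\xi$, then
\begin{equation}\label{transport}
\frac{D}{dt}\Big|_{t=0}\,g(t)\cdot w=\nabla_w\xi_Q
\qquad(w\in T_xQ).
\end{equation}
This is the symmetry of $\nabla$ on the surface
$(t,r)\mapsto g(t)\cdot c(r)$, where $c'(0)=w$. In particular our $C$
is the map $C$ of \cite{PRS}, which is defined there as the
$\Sl$-component of $\nabla_{\xi\cdot x}\overline s$ for a vector field
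satisfying $\overline s(g(t)\cdot x)=g(t)\cdot s$ along one such
curve.

\begin{prop}\label{components}
We have
$\Phi(\gamma,a,\beta)=(\gamma,a;\,f_1(\gamma,a),\,\beta+f_2(\gamma))$,
where
\begin{align*}
f_1(\gamma,a)&=\tfrac12\Proj_\lir\bigl[(\D\II\cdot u)(\gamma)
-(\D\II\cdot a)(\eta)+\ad^*_\gamma\mu\bigr]+\met{C(s)(\cdot)}{a},\\
f_2(\gamma)&=-\tfrac12\Proj_\Sl\bigl[(\D\II\cdot(\cdot))(\eta,\gamma)\bigr]
+\met{C(s)(\gamma)}{\cdot}.
\end{align*}
\end{prop}

\begin{proof}
Let $w\in T_xQ$ and $\xi,\gamma\in\g$. Since $\FL$ is equivariant and
parallel, \eqref{transport} gives
$K(\xi\cdot\FL(w))=\FL(\nabla_w\xi_Q)$. Consider the numbers
$\met{\nabla_w\xi_Q}{\gamma\cdot x}$ and
$\met{\nabla_w\gamma_Q}{\xi\cdot x}$. Their sum is
$(\D\II\cdot w)(\xi,\gamma)$. By \eqref{omega} and \eqref{basic} at
the point $\FL(w)$, their difference is
$\w(\gamma\cdot\FL(w),\xi\cdot\FL(w))=\met{w}{[\gamma,\xi]\cdot x}$.
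We obtain the classical identity
\begin{equation}\label{killing}
2\met{\nabla_w\xi_Q}{\gamma\cdot x}
=(\D\II\cdot w)(\xi,\gamma)+\met{w}{[\gamma,\xi]\cdot x}.
\end{equation}
Now let $\xi\in\lir$ and $a\in\Sl$. Using \eqref{killing} with $w=u$
and with $w=a$, and the skew-symmetry of $\nabla\xi_Q$ for the Killing
field $\xi_Q$, we find
\begin{align*}
\langle K(\xi\cdot z),\gamma\cdot x\rangle
&=\tfrac12(\D\II\cdot u)(\xi,\gamma)
+\tfrac12\langle\ad^*_\gamma\mu,\xi\rangle,\\
\langle K(\xi\cdot z),a\rangle
&=-\met{\nabla_a\xi_Q}{\eta\cdot x}+\met{\nabla_s\xi_Q}{a}
=-\tfrac12(\D\II\cdot a)(\xi,\eta)+\met{C(s)(\xi)}{a}.
\end{align*}
The second line says that the $\Sl^*$-entry of $\xi\cdot z$ is
$f_2(\xi)$. Hence that of $Y=\Phi(\gamma,a,\beta)$ is
$\beta+f_2(\gamma)$. The $\lir^*$-entry of $Y$ takes at $\xi$ the value
$\langle K(Y),\xi\cdot x\rangle$, which equals
$\langle K(\xi\cdot z),\gamma\cdot x+a\rangle$ because
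$\w(\xi\cdot z,Y)=0$. This is the sum of the two lines, that is,
$\langle f_1(\gamma,a),\xi\rangle$.
\end{proof}

\section{The symplectic normal space and its normal form}\label{secmain}

It remains to solve \eqref{constraint}, for a suitable choice of
$\lir$. The form $\sigma(\xi,\gamma)=-\langle\mu,[\xi,\gamma]\rangle$
on $\g$ has radical $\g_\mu$. The $G_\mu$-equivariant map
$\gamma\mapsto\ad^*_\gamma\mu$ identifies $(\g/\g_\mu,\sigma)$ with the
tangent space at $\mu$ to the coadjoint orbit $\OO$, carrying the
$(-)$ Kirillov--Kostant--Souriau form. The momentum map $-\Proj_\h$ for
the action of $H$ on $\OO$ vanishes at $\mu$, so $\h$ is
$\sigma$-isotropic and the symplectic normal space of this action at
$\mu$ is
$$N_\mu\simeq\h^\sigma/(\h+\g_\mu),\qquad
\h^\sigma=\{\gamma\in\g:\sigma(\gamma,\h)=0\}.$$
Put $\h_\mu=\h\cap\g_\mu$, and fix any $G_z$-invariant splitting
$\g=\h\oplus\lip\oplus\q\oplus\lik$ with
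\begin{equation}\label{adapted}
\g_\mu=\h_\mu\oplus\lip,\qquad
\h^\sigma=\h\oplus\lip\oplus\q,\qquad
\sigma(\lik,\q\oplus\lik)=0 .
\end{equation}
Every splitting allowed in \cite[Section~6]{PRS} has these properties.
We take $\lir=\lip\oplus\q\oplus\lik$, and we identify $(\q,\sigma)$
with $N_\mu$ by $\lambda\mapsto[\ad^*_\lambda\mu]$.

Such splittings exist by the usual Witt--Artin construction
(cf.~\cite{OrRa}), which we recall. Since $G_z$ is compact,
$\g/\g_\mu$ has an invariant inner product. If $A$ is the skew operator
with $\sigma(v,w)=(Av,w)$, then $i=A(-A^2)^{-1/2}$ is an invariant
complex structure compatible with $\sigma$. The image $L$ of $\h$ is
isotropic, so $L$ and $iL$ are complementary Lagrangian subspaces of
the symplectic subspace $L\oplus iL$, and
$L^\sigma=L\oplus(L\oplus iL)^\sigma$. Take for $\q$ and $\lik$
invariant lifts to $\g$ of $(L\oplus iL)^\sigma$ and $iL$, and for
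$\lip$ an invariant complement to $\h_\mu$ in $\g_\mu$.

Let $B\subset\Sl$ be the annihilator of $\h_\mu\cdot\alpha$. The metric
identifies $B^*$ with the orthogonal complement of $\h_\mu\cdot\alpha$
in $\Sl^*$, so that $\Sl^*=\h_\mu\cdot\alpha\oplus B^*$. All these
spaces are $G_z$-invariant.

\begin{lemma}\label{solve}
There is a unique map $j:B\to\lik$ with
$\Proj_\h[\ad^*_{j(a)}\mu]=a\diamond_\h\alpha$. It is linear and
$G_z$-equivariant, and
$$Z=\{(\pi+\lambda+j(a),\,a,\,\beta):\ \pi\in\lip,\ \lambda\in\q,\
a\in B,\ \beta\in\Sl^*\}.$$
\end{lemma}

\begin{proof}
The equivariant map $\g\to\h^*$,
$\gamma\mapsto\Proj_\h[\ad^*_\gamma\mu]$, has kernel
$\h^\sigma=\h\oplus\lip\oplus\q$. Its transpose has kernel $\h_\mu$. So
it maps $\lik$ isomorphically onto the annihilator of $\h_\mu$ in
$\h^*$. The form $a\diamond_\h\alpha$ lies in this annihilator exactly
when $a\in B$. Thus \eqref{constraint} requires $a\in B$, determines
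the $\lik$-component of $\gamma$, and leaves the other components free.
\end{proof}

\begin{thm}[{\cite[Theorem~6.1]{PRS}}]\label{main}
With $f_1$ and $f_2$ as in Proposition~\ref{components}, the vectors
\begin{equation}\label{iota}
\iota(\lambda,a,\beta)=\bigl(\lambda+j(a),\,a;\
f_1(\lambda+j(a),a),\ \beta+f_2(\lambda+j(a))\bigr),
\end{equation}
for $\lambda\in\q$, $a\in B$ and $\beta\in B^*$, form a $G_z$-invariant
subspace $V$ of $T_z(T^*Q)$ such that
$$\ker T_z\J=\g_\mu\cdot z\oplus V .$$
\end{thm}

\begin{proof}
By Lemma~\ref{solve}, $Z$ is the direct sum of the invariant subspaces
$$\lip\oplus0\oplus\h_\mu\cdot\alpha\qquad\text{and}\qquad
\{(\lambda+j(a),a,\beta):\lambda\in\q,\ a\in B,\ \beta\in B^*\}.$$
Apply the equivariant isomorphism $\Phi$. For $\pi\in\lip$ and
$\xi\in\h_\mu$ the vector $(\pi+\xi)\cdot z$ lies in $\ker T_z\J$, so
by \eqref{gen} it equals $\Phi(\pi,0,\xi\cdot\alpha)$. The first
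subspace is therefore mapped onto $\g_\mu\cdot z$. The second is mapped
onto $V$, by Proposition~\ref{components}.
\end{proof}

\begin{cor}[{\cite[Corollary~6.1]{PRS}}]\label{normalform}
Give $N_\mu\oplus T^*B=\q\oplus B\oplus B^*$ the symplectic form
$$\Omega\bigl((\lambda_1,a_1,\beta_1),(\lambda_2,a_2,\beta_2)\bigr)
=-\langle\mu,[\lambda_1,\lambda_2]\rangle
+\langle\beta_2,a_1\rangle-\langle\beta_1,a_2\rangle$$
and let $G_z=H_\alpha\cap G_\mu$ act on it by
$h\cdot(\lambda,a,\beta)=(\Ad_h\lambda,h\cdot a,h\cdot\beta)$. Then the
map $\iota$ of \eqref{iota} is an equivariant linear symplectomorphism
onto $V$. Consequently $N\simeq N_\mu\oplus T^*B$ as symplectic
$G_z$-representations, and
$$\J_N(\lambda,a,\beta)=\tfrac12\,\lambda\diamond_{\g_z}\ad^*_\lambda\mu
+a\diamond_{\g_z}\beta .$$
\end{cor}

\begin{proof}
Since $\iota(\lambda,a,\beta)=\Phi(\lambda+j(a),a,\beta)$, the map
$\iota$ is injective and equivariant. By \eqref{adapted},
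$\sigma(\lambda_1+j(a_1),\lambda_2+j(a_2))=\sigma(\lambda_1,\lambda_2)$,
so \eqref{split} reads $\iota^*\w=\Omega$. For $\xi\in\g_z$ and
$v=(\lambda,a,\beta)$,
\[
\tfrac12\Omega(\xi\cdot v,v)
=\tfrac12\langle\ad^*_\lambda\mu,[\xi,\lambda]\rangle
+\langle\beta,\xi\cdot a\rangle ,
\]
which is the formula for $\J_N$.
\end{proof}

\paragraph{{\bf Remarks:}}
\begin{enumerate}
\item The kernel of $j$ is the annihilator of $\h\cdot\alpha$ in
$\Sl$. In \cite{PRS} the letter $j$ denotes the restriction of our map
to the orthogonal complement $\h\cdot s\cap(\h_\mu\cdot s)^\perp$ of
this kernel in $B$, and $\mathrm{pr}_1$ is the orthogonal projection of
$B$ onto that complement. Our $j(a)$ is thus their
$j(\mathrm{pr}_1(a))$, and \eqref{iota} is exactly their embedding.

\item The isomorphism $N\simeq N_\mu\oplus T^*B$ holds for the lift of
any smooth action, proper or not, at any point $z$ with $G_z$ compact.
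Indeed, choose a metric that is only $G_z$-invariant. For $\xi\in\h$
let $\xi\cdot\alpha$ stand for the restriction to $\Sl$ of the vertical
vector $\xi\cdot z\in T_x^*Q$, and put
$\langle a\diamond_\h\alpha,\xi\rangle=-\langle\xi\cdot\alpha,a\rangle$.
Omit Proposition~\ref{components} and define
$\iota(\lambda,a,\beta)=\Phi(\lambda+j(a),a,\beta)$. The other four
proofs use only $G_z$-invariance and apply unchanged.
\end{enumerate}

\section{Particular cases}\label{seccases}

By the first remark, $j=0$ if and only if
$\h_\mu\cdot\alpha=\h\cdot\alpha$. The five cases listed in
\cite[Section~7]{PRS} fall under the first two headings below.

\subsection{The case $\h\subset\g_\mu$}
Here $\h^\sigma=\g$, so $\lik=0$ and $N\simeq T_\mu\OO\oplus T^*B$,
where $B$ is the annihilator of $\h\cdot\alpha$. This covers
$H\subset G_\mu$, totally isotropic momenta (for which $T_\mu\OO=0$),
and actions that are locally free at $x$ (for which $B=\Sl$).

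\subsection{The case $\h\cdot\alpha=0$}
Here $j=0$ and $N\simeq N_\mu\oplus T^*\Sl$. This covers covectors
with $\alpha=0$, and manifolds $Q$ with a single orbit type, since $H$
then acts trivially on $\Sl$.

\subsection{A case with $j\neq0$}
Let $SO(3)$ act diagonally on $Q=\R^3\times\R^3$, identify $\g$ and
$\g^*$ with $\R^3$, and take $x=(e_3,0)$ and $u=(-e_2,e_1)$. Then
$\mu=e_1$, $\h=\R e_3$, $\h_\mu=0$, $\lip=\R e_1$ and $\q=0$, and we may
choose $\lik=\R e_2$. Thus $B=\Sl=\R e_3\times\R^3$ and
$N\simeq T^*\R^4$. Equation \eqref{constraint} gives
$j(a',a'')=-(a''\cdot e_2)\,e_2$. Displacing the second particle along
$e_2$ creates angular momentum about $e_3$. No change of the linear
momenta can cancel it to first order, and $j$ is the rotation of the
configuration that does.

\end{document}
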